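\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:alg}}
\newtheorem*{thmB}{Theorem \ref{thm:rational}}
\newtheorem*{thmC}{Theorem \ref{thm:rigid}}
\newtheorem*{corD}{Corollary \ref{cor:product}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bH}{\mathbf H}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
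\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Algebraicity and rigidity of compact pre-K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semipositive pre-K\"ahler structures, i.e.\ closed semipositive $(1,1)$-forms, depend locally on arbitrary functions. We show that on compact K\"ahler manifolds they are governed by algebraic equations. If $i\p\db\rho$ is real analytic of generic rank $r$ on an $n$-fold, then the graph of $\p\rho$ lies in a coisotropic subvariety of dimension $n+r$ of the twisted cotangent bundle.

For Monge--Amp\`ere fibrations over a compact K\"ahler base we assume only smoothness, and we prove that the potentials solve a holomorphic Hamilton--Jacobi equation whose Hamiltonian is rational in the momenta. Consequently, either the fibration is a flat bundle or every fiber carries a holomorphic symmetric tensor with values in a flat line bundle. This determines all such fibrations whose fibers are of general type or are Calabi--Yau with finite fundamental group: they are products after a finite \'etale base change.
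\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The kernel of a closed $(1,1)$-form of constant rank is tangent to a foliation with complex leaves, the Monge--Amp\`ere foliation \cite{BK,Burns}. This foliation need not be holomorphic, and the obstruction is a tensor called its \emph{twist}. Makhmali and Sykes \cite{MS} call closed $(1,1)$-forms \emph{pre-K\"ahler structures} and develop the local theory of the twisted ones. They show that such structures are plentiful: on surfaces they depend on two functions of three variables. Their most symmetric model is the Betti form of a family of elliptic curves. In this article we ask which twisted structures exist on compact manifolds.

The question has been studied most for \emph{Monge--Amp\`ere fibrations}. These are proper holomorphic submersions $p\colon X\to B$ with connected $r$-dimensional fibers, together with a smooth closed real $(1,1)$-form $\omega$ that is positive on the fibers and satisfies $\omega^{r+1}=0$. Over a curve this is the Wess--Zumino--Witten equation \cite{Don}, or the geodesic-Einstein equation \cite{FLW}. Wan and Wang \cite{WW} posed the problem of deciding which fibrations carry such a form, and solved it for projective bundles. Wan \cite{Wan} describes compact non-isotrivial examples, namely abelian surfaces over Shimura curves. Feng, Liu and Wan \cite{FLW} proved that stability conditions are necessary for a solution, and Finski \cite{Fin} characterized the existence of approximate solutions by semistability. Outside the fibered setting, Koike \cite{Koi} obtains a holomorphic foliation from a class of numerical dimension one that has two semipositive representatives.

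We find that compactness forces the equation of the leaves to be algebraic. For fibrations this gives an obstruction to exact solutions which is independent of the cohomology class and can be read off a single fiber.

\subsection{Outline and main results}
In \S\ref{sec:leaf} we recall the twist and the curvature of the normal bundle along the leaves. We also recall the twisted cotangent bundle $Z\to X$ of $\omega=i\p\db\rho$. It is a holomorphic symplectic affine bundle in which the local forms $\p\rho$ glue to a section $s$. We write $\ov Z$ for its compactification to a bundle of projective spaces.

In \S\ref{sec:alg} we treat real analytic forms, with no fibration and no assumption of constant rank.

\begin{thmA}
Let $\omega$ be a real analytic semipositive pre-K\"ahler form of generic rank $r$ on a compact K\"ahler $n$-fold $X$. The smallest closed analytic subset $Y\subset\ov Z$ containing $s(X)$ is irreducible of dimension $n+r$. It is coisotropic in $Z$, and over a dense open set $s$ maps the leaves of $\omega$ onto open subsets of the characteristic leaves of $Y$.
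\end{thmA}

Thus the possibly non-holomorphic foliation of $\omega$ is the restriction of a holomorphic foliation on a compact variety. Some of the local models in \cite{MS} are thereby excluded from compact K\"ahler surfaces (Example \ref{ex:transc}).

In \S\ref{sec:untwisted} we turn to smooth Monge--Amp\`ere fibrations. We show that the untwisted directions form a complete, totally geodesic, holomorphic foliation on an open subset of full measure in each fiber, and we prove an equidistribution property of the monodromy. In \S\ref{sec:rational} these facts take the place of analyticity and lead to a stronger conclusion. Below, $t$ denotes coordinates on the base and $z$ coordinates on the fibers.

\begin{thmB}
Let $p\colon(X,\omega)\to B$ be a $C^\infty$ Monge--Amp\`ere fibration over a compact K\"ahler manifold. Every local potential $\rho$ of $\omega$ satisfies
\[
\frac{\p\rho}{\p t^a}=\bH_a\Big(t,z,\frac{\p\rho}{\p z}\Big),
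\]
where $\bH_a(t,z,\xi)$ is meromorphic, rational in $\xi$, and holomorphic near the graph of $\p\rho/\p z$.
\end{thmB}

The poles of the Hamiltonian, or its terms of top degree, are global holomorphic objects. This gives the following.

\begin{thmC}
If the twist of a Monge--Amp\`ere fibration over a compact K\"ahler manifold is not identically zero, then for every fiber $F$ there are $k\geq1$ and a flat line bundle $\cL$ with $H^0(F,S^kT_F\otimes\cL)\neq0$.
\end{thmC}

\begin{corD}
Let $p\colon(X,\omega)\to B$ be a Monge--Amp\`ere fibration over a compact K\"ahler manifold. Suppose that one fiber $F$ has non-pseudoeffective tangent bundle, or is of general type, or has $c_1(F)=0$ and finite fundamental group. Then after a finite \'etale base change $X=B\times F$, and $\omega$ is the pullback of a K\"ahler form on $F$.
\end{corD}

This answers the problem of \cite{WW} for these fibers. In particular, on a Kodaira fibration, or on a non-isotrivial smooth family of K3 surfaces over a compact curve, the Wess--Zumino--Witten equation has no smooth relatively K\"ahler solution in any class. When the fibers have semiample canonical bundle, we show that the Hamiltonian is quadratic and that only a flat factor of the fiber deforms (Corollary \ref{cor:flat}). We do not classify twisted fibrations with uniruled fibers, and we do not prove Theorem \ref{thm:alg} for general smooth forms.

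Several ideas are borrowed. The counting argument in \S\ref{sec:alg} adapts the slope method of Bost \cite{Bost} and Bogomolov--McQuillan \cite{BM}, see also \cite{CP}, to a foliation that is not holomorphic. Functions polynomial in $\p\rho$ are the nearly holomorphic functions of Shimura \cite{Shi}. The variational formulas \eqref{eq:forni} and the splitting into twisted and untwisted parts are modeled on Forni's work on the Hodge bundle \cite{Forni}. Identity \eqref{eq:resolvent} is close in form to Berndtsson's curvature formula for direct images \cite{Ber}. Families whose twist is a holomorphic symmetric tensor go back to Hitchin \cite{Hit}.

\subsection{Conventions}
Manifolds are connected, and repeated indices are summed. Flat line bundles are unitary, so on a compact K\"ahler manifold every topologically trivial holomorphic line bundle is flat. A vector bundle is pseudoeffective if the tautological class of its projectivization is. The Riemannian metric $g$ is extended bilinearly, and $\langle u,v\rangle=g(u,\ov v)$. Curvature is normalized by $\p_t\p_{\bar t}|u|^2=|\nabla_tu|^2-\langle\Theta_{t\bar t}u,u\rangle$ for holomorphic $u$. A \emph{very general} point is one outside countably many nowhere dense real analytic sets. The letter $C$ denotes positive constants that may change from line to line.

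\section{Leafwise geometry of semipositive pre-K\"ahler structures}\label{sec:leaf}

This section fixes notation and collects known local facts. Here $\omega$ is a smooth closed semipositive $(1,1)$-form on a complex $n$-fold $X$. Its maximal rank $r$ satisfies $0<r<n$ and is attained on the open set $X^\circ$. On $X^\circ$ we write $\cK\subset T^{1,0}X$ for the kernel of $\omega$ and put $N=T^{1,0}X/\cK$. The unqualified word \emph{leaf} always refers to the foliation tangent to $\cK$.

\subsection{Momenta and the twist}
Near a point of $X^\circ$ choose a potential $\rho$ and coordinates $(t^a,z^i)$, $1\leq i\leq r$, with $(\rho_{i\bar j})$ invertible. Put $\xi_i=\rho_i$ and $H_a=\rho_a$. The differentials of $t,\bar t,z,\xi$ form a complex coframe. The vector fields dual to $d\xi_i$ and $d\bar t^a$ are
\[
D^i=\rho^{i\bar j}\p_{\bar z^j},\qquad \ov V_a=\p_{\bar t^a}-\rho_{i\bar a}D^i .
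\]
They span $T^{0,1}X$, and \emph{they all commute}. The condition that $\omega$ have rank $r$ reads $\ov V_aH_b=0$. The fields $V_a=\p_{t^a}-(D^iH_a)\p_{z^i}$ span $\cK$.

A smooth section of a holomorphic bundle is \emph{leafwise holomorphic} if it is killed by the $\ov V_a$. Its derivatives by the $D^i$ are then leafwise holomorphic too. In particular $\cK$ and $N$ are leafwise holomorphic bundles, and the classes $e_i$ of $\p_{z^i}$ form a leafwise holomorphic frame of $N$. The form $\omega$ is a Hermitian metric on $N$. It identifies $\ov N$ with $N^*$ and $(D^i)$ with the frame dual to $(e_i)$. The \emph{twist} is the leafwise holomorphic tensor
\[
\mu=\mu_a^{ij}\,dt^a\otimes e_ie_j\in\Gamma(\cK^*\otimes S^2N),\qquad \mu_a^{ij}=D^iD^jH_a .
\]
It vanishes if and only if $\cK$ is a holomorphic subbundle. Up to sign it is the operator $\mathrm{ad}$ that obstructs total straightenability in \cite{MS}.

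\subsection{Curvature along the leaves}
The real normal bundle $W$ of the foliation has $W\otimes\CC=N\oplus\ov N$. Lie differentiation along $V_a$ and $\ov V_a$ defines its flat Bott connection, written $\p_a$ and $\p_{\bar a}$, which preserves $\omega$. Define $A_a\in\operatorname{End}(W\otimes\CC)$ by $A_aD^j=\mu_a^{ij}e_i$ and $A_aN=0$. Since $\mu$ is symmetric, $\ov{A_a}=A_a^*$. The next lemma is well known, cf.\ \cite{Burns,WW}.

\begin{lemma}\label{lem:bott}
Let $\nabla$ be the Chern connection of $N\oplus N^*$ along the leaves. Then
\[
\p_a=\nabla_a+A_a,\qquad \p_{\bar a}=\nabla_{\bar a}+A_a^*,\qquad \nabla_{\bar b}A_a=0 .
\]
The curvature is $\Theta_{a\bar b}=-A_aA_b^*$ on $N$ and $\Theta_{a\bar b}=A_b^*A_a$ on $\ov N$.
\end{lemma}

\begin{proof}
The $N$-component of $[V_a,D^j]$ is $\mu_a^{ij}e_i$, and $[V_a,\p_{z^i}]$ has type $(1,0)$. This gives the off-diagonal part of the Bott connection. The diagonal part preserves the metric. It makes $e_i$ and $D^j$ holomorphic, because $[\ov V_a,\p_{z^i}]$ has type $(0,1)$ and $[\ov V_a,D^j]=0$. So it is the Chern connection, and $A_a$ is holomorphic because $\mu$ is. The diagonal part of $[\p_a,\p_{\bar b}]=0$ is the curvature formula.
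\end{proof}

Given a K\"ahler metric on the leaves, $\Delta$ denotes the trace of $\p\db$ along the leaves and $\tr\Theta$ the trace of the leafwise curvature. A leafwise holomorphic section $u$ of a Hermitian bundle satisfies
\begin{equation}\label{eq:bochner}
\Delta\log(\ve+|u|^2)\geq\frac{\ve|\nabla u|^2}{(\ve+|u|^2)^2}-\frac{\langle(\tr\Theta)u,u\rangle}{\ve+|u|^2}
\end{equation}
for $\ve>0$, and also for $\ve=0$ where $u\neq0$.

\subsection{The twisted cotangent bundle}
If $\rho$ and $\rho'$ are two potentials, $\p\rho-\p\rho'$ is a closed holomorphic $1$-form. Gluing the cotangent bundles of charts by these translations gives an affine bundle $Z\to X$ with a holomorphic symplectic form $\Omega$. The forms $\p\rho$ glue to a leafwise holomorphic section $s$, and $s^*\Omega=i\omega$. For K\"ahler $\omega$ this is the canonical extension of \cite{GW}. There is an exact sequence
\[
0\to T^*X\to\cE\to\mathcal O\to0
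\]
in which $Z$ is the preimage of $1$. We let $\ov Z=\PP(\cE)$ be the bundle of lines.

\begin{example}\label{ex:betti}
Consider a polarized family of abelian varieties with period matrix $\tau(t)$. Its Betti form has the potential $\rho_0=(\operatorname{Im}z)^\top(\operatorname{Im}\tau)^{-1}\operatorname{Im}z$, and
\[
H_a=-\tfrac i2\,\xi^\top(\p_a\tau)\,\xi .
\]
The Hamiltonian is quadratic, and the twist is the derivative of the period map.
\end{example}

\begin{example}\label{ex:pole}
Suppose a multiple $\rho_1$ of $\rho_0$ is the weight of a Hermitian line bundle $\cL$, with fiber coordinate $e^w$. Then $\rho=\rho_1+\log(1+e^{w+\bar w+\rho_1})$ defines a Monge--Amp\`ere form on $\PP(\cL\oplus\mathcal O)$. With $\pi=\rho_w$ and $\eta=\rho_z$, the function $H_a$ is a constant multiple of $\eta^\top(\p_a\tau)\eta/(1+\pi)$. So poles do occur in Theorem \ref{thm:rational}.
\end{example}

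\section{Algebraicity of real analytic structures}\label{sec:alg}

In this section $X$ is compact with K\"ahler form $\kappa$, and $\omega$ is real analytic. We first bound the order of leafwise holomorphic tensors in the twisted directions. We then apply the bound to a Wronskian of the Gauss map of $s$.

\subsection{An integral inequality}
Give the leaves the metric $\kappa$. On $N$ put $M=-\tr\Theta=\sum_aA_aA_a^*$, the sum being over a unitary frame of $\cK$. Let $I\subset N$ be the image of $M$, that is, the span of the images of the $A_a$. Let $e$ be its generic rank. If $e>0$, let $m$ be the least positive eigenvalue of $M$, which is defined almost everywhere. Write $d\nu=\omega^r\wedge\kappa^{n-r}=f\kappa^n$, so that $f\geq0$ and $X^\circ=\{f>0\}$.

\begin{lemma}\label{lem:integral}
Suppose $e>0$. Let $E$ be a Hermitian holomorphic bundle on $X$ with $\tr\Theta\leq C_E$ on $X^\circ$. Let $u$ be a leafwise holomorphic section of $E\otimes(\det N)^b\otimes N^{\otimes K}$ over $X^\circ$, with $b\geq0$. Assume that
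\begin{enumerate}
\item almost everywhere, $u$ is nonzero and lies in $E\otimes(\det N)^b\otimes I^{\otimes K}$;
\item $|u|^2$ and its derivatives of order at most two are $O(f^{-l})$ for some $l$.
\end{enumerate}
Then $K\int m\,d\nu\leq C_E\,\nu(X)$.
\end{lemma}

\begin{proof}
For $\phi\in C^2(X)$, the form $i\p\db\phi\wedge\omega^r\wedge\kappa^{n-r-1}$ is a constant multiple of $\Delta\phi\,d\nu$. Hence $\int\Delta\phi\,d\nu=0$. Since $f$ is smooth and nonnegative, $|df|^2\leq Cf$. Therefore $f\Delta\log(\ve+f)$ is bounded uniformly in $\ve\geq0$, and dominated convergence gives $\int\Delta\log f\,d\nu=0$.

The function $v=f^{l+3}|u|^2$ extends by zero to a $C^2$ function on $X$. By \eqref{eq:bochner} and the seminegativity of $\det N$, almost everywhere
\[
\Delta\log(\ve+v)\geq\frac v{\ve+v}\,\Delta\log v\geq\frac v{\ve+v}\big(Km-C_E+(l+3)\Delta\log f\big).
\]
Integrate and let $\ve\to0$.
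\end{proof}

\subsection{The Gauss map}
A real analytic section $u$ of a holomorphic bundle has a polarization $u(x,\bar x')$. This is holomorphic in $x$ and $\bar x'$, takes values in the fiber over $x$, and equals $u(x)$ when $x'=x$. For $x\in X^\circ$, the points $s(x,\bar x')$ with $x'$ near $x$ form an $r$-dimensional germ $\Sigma_x\subset Z_x\subset\PP^n$. The $\xi_i$ are coordinates on $\Sigma_x$, with coordinate vector fields $D^i$, so $T^*_{s(x)}\Sigma_x=N_x$. Put
\[
\lambda=s\wedge D^1s\wedge\dots\wedge D^rs .
\]
The product $\lambda\otimes(e_1\wedge\dots\wedge e_r)$ is a nowhere vanishing leafwise holomorphic section of $\Lambda^{r+1}\cE\otimes\det N$ on $X^\circ$. The polarization of $\lambda$ is the Gauss map of $\Sigma_x$ in Pl\"ucker coordinates. Since $D^iD^js=\mu^{ij}_a\,dt^a$, the differential of the Gauss map at $s(x)$ has as kernel the annihilator of $I_x$. So for generic $x$ the Gauss map has constant rank $e$.

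All generic ranks in this subsection are the same on every component of $X^\circ$. Indeed, they can be computed from any nonzero local component of $s\wedge(\db s)^r$, which is real analytic across $X\setminus X^\circ$.

\begin{proposition}\label{prop:gauss}
For very general $x$, the Gauss image of $\Sigma_x$ has Zariski closure of dimension $e$.
\end{proposition}

\begin{proof}
We may assume $e>0$. Fix $d\geq1$ and let $E_d=S^d\Lambda^{r+1}\cE$. Let $h_k$ be the generic dimension of the span of the $D^\alpha(\lambda^d)\in E_d$ with $|\alpha|\leq k$. Put $r_k=h_k-h_{k-1}$, where $h_{-1}=0$, and
\[
h=\sum_kr_k,\qquad K=\sum_kkr_k .
\]
For very general $x$, the number $h$ is the dimension of the span of the vectors $\lambda(x,\bar x')^d$. This is the value at $d$ of the Hilbert function of the Zariski closure in question. It suffices to prove $h=O(d^e)$.

Let $w_k=\sum_{|\alpha|=k}D^\alpha(\lambda^d)\otimes e^\alpha/\alpha!\in E_d\otimes S^kN$, where $e^\alpha$ is a monomial in the $e_i$. Form the Wronskian
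\[
w=\prod_kw_k^{\wedge r_k}\in\Lambda^hE_d\otimes\bigotimes_k\Lambda^{r_k}(S^kN).
\]
At a generic point $w$ is nonzero, and it depends on $w_k$ only modulo the span of the derivatives of order less than $k$. Modulo that span, $w_k$ transforms as a tensor. Hence $w\otimes(e_1\wedge\dots\wedge e_r)^{dh}$ is independent of the coordinates. It is a leafwise holomorphic section of $\Lambda^hE_d\otimes(\det N)^{dh}\otimes N^{\otimes K}$ on $X^\circ$.

For generic $x$, choose coordinates on $\Sigma_x$ such that the Gauss map depends only on the first $e$ of them. The differentials of these $e$ coordinates span $I_x$. Therefore $w_k\in E_d\otimes S^kI$ modulo derivatives of lower order. This gives condition (1) of Lemma \ref{lem:integral}, and also
\[
r_k\leq\dim S^k\CC^e .
\]
To check condition (2), fix a finite atlas. At each point of $X^\circ$ some principal $r\times r$ minor of the complex Hessian of $\rho$ is at least $f/C$. Use the corresponding coordinates as the $z^i$. Then powers of that minor are the only denominators in our formulas, and (2) follows.

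On $\Lambda^hE_d$ we have $\tr\Theta\leq Cdh$. Lemma \ref{lem:integral} gives $\sum_kkr_k\leq C_1dh$ with $C_1$ independent of $d$. Thus $\sum_{k>2C_1d}r_k\leq h/2$, and
\[
h\leq2\sum_{k\leq2C_1d}\dim S^k\CC^e=O(d^e).\qedhere
\]
\end{proof}

\subsection{The Zariski closure of the canonical section}

\begin{theorem}\label{thm:alg}
Let $\omega$ be a real analytic semipositive pre-K\"ahler form of generic rank $r$ on a compact K\"ahler $n$-fold $X$. The smallest closed analytic subset $Y\subset\ov Z$ containing $s(X)$ is irreducible of dimension $n+r$. It is coisotropic in $Z$, and over a dense open set $s$ maps the leaves of $\omega$ onto open subsets of the characteristic leaves of $Y$.
\end{theorem}

\begin{proof}
The cases $r=0$ and $r=n$ are immediate, so let $0<r<n$. We first show that for very general $x$ the Zariski closure of $\Sigma_x$ has dimension $r$.

By Proposition \ref{prop:gauss}, near a general point the Gauss map is a submersion onto an open subset of an irreducible algebraic variety $G$ of $r$-planes. The hyperplanes containing some member of $G$ form an irreducible algebraic variety $G^\vee$. Consider the conormal variety
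\[
\{(y,\Pi):y\in\Sigma_x,\ \Pi\text{ a hyperplane tangent to }\Sigma_x\text{ at }y\}.
\]
Near a general point it maps submersively onto an open subset of $G^\vee$. Being Legendrian, it coincides there with the conormal variety of $G^\vee$, which is algebraic. Projecting to $\PP^n$, we find that an open subset of $\Sigma_x$ is open in an algebraic variety. This proves the claim.

Let $\mathcal I_d\subset S^d\cE^*$ be the sheaf of holomorphic sections that vanish on $s$. Locally it is the common kernel of the evaluations on the holomorphic sections $s(\cdot,\bar x')$. Finitely many of these evaluations suffice, so $\mathcal I_d$ is coherent. At a very general point $x$, its fiber consists of the forms of degree $d$ vanishing on $\Sigma_x$. The common zero set of all the $\mathcal I_d$ is therefore an analytic set that contains $s(X)$ and has very general fiber of dimension $r$. The set $Y$ is irreducible because $s(X)$ is a connected real analytic manifold, and it dominates $X$. Hence $\dim Y\leq n+r$.

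Conversely, local equations of $Y$ vanish on the polarization of $s$, which has rank $n+r$. So $\dim Y=n+r$. By minimality, $s(X)$ is not contained in the singular locus of $Y$. Thus near a generic point of the diagonal the polarization of $s$ is a submersion onto $Y$. It pulls $\Omega$ back to the polarization of $i\omega$, which has rank $2r$. The kernel of $\Omega|_Y$ then has dimension $n-r=\operatorname{codim}Y$, so $Y$ is coisotropic. This kernel contains $s_*\cK$, which has the same dimension.
\end{proof}

\begin{example}\label{ex:transc}
For $a>1$, the potential $(\operatorname{Re}z^1)^a(\operatorname{Re}z^2)^{1-a}$ defines a semipositive form of rank one on $\{\operatorname{Re}z^1,\operatorname{Re}z^2>0\}$. This family is a running example in \cite{MS}. Here $\Sigma_x$ is the curve $v\mapsto\frac12\big(av^{a-1},(1-a)v^a\big)$, which is transcendental when $a$ is irrational. For such $a$, no germ of this structure occurs in a real analytic semipositive form on a compact K\"ahler surface.
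\end{example}

\section{The untwisted foliation of a Monge--Amp\`ere fibration}\label{sec:untwisted}

From now on $p\colon(X,\omega)\to B$ is a $C^\infty$ Monge--Amp\`ere fibration over a compact K\"ahler manifold. Then $\omega$ is semipositive of constant rank $r$, and $N=T_{X/B}$ is a holomorphic bundle on $X$. We take the coordinates $t^a$ from $B$ and give the leaves the metric of $B$. In this section we describe the directions in which the complex structure of the fibers does not move.

\subsection{Monodromy and invariant tensors}
The leaves trivialize the pullback of $X$ to the universal cover as $\widetilde B\times F$, and $\omega$ becomes a fixed symplectic form on $F$. The fibers become compatible complex structures $J_t$ on $F$, with K\"ahler metrics $g_t$, for $t\in\widetilde B$. The group $\Gamma=\pi_1(B)$ acts on $F$ by symplectomorphisms, with $\gamma_*J_t=J_{\gamma t}$. We identify $\Gamma$-invariant subsets of $F$ with unions of leaves in $X$. Likewise we identify $\Gamma$-invariant tensors on $F$ with Bott-flat tensors on $X$. We call all of these \emph{invariant}. Let $\nu$ be the probability measure on $X$ that is locally the product of the volume forms of $B$ and $F$.

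\begin{lemma}\label{lem:stokes}
Let $\phi$ be a smooth function on an invariant open set. Let $S$ be an invariant Borel subset on which the leafwise gradient of $\phi$ is bounded and $\Delta\phi$ is bounded below. Then $\int_S\Delta\phi\,d\nu=0$.
\end{lemma}

\begin{proof}
Take a partition of unity $\chi_j$ on $B$ subordinate to coordinate balls. Integrate $\chi_j\Delta\phi$ by parts on each leaf over the corresponding ball, and then integrate over $S\cap F$. The resulting terms cancel in the sum over $j$, because $\sum_jd\chi_j=0$.
\end{proof}

For $x\in F$ put
\[
W_0(x)=\{v\in T_xF: J_tv\text{ is independent of }t\},
\]
and let $W_1(x)$ be its symplectic complement. Both spaces are preserved by every $J_t$, and they are orthogonal for every $g_t$. The restriction of $g_t$ to $W_0$ does not depend on $t$. By Lemma \ref{lem:bott}, $v$ lies in $W_0(x)$ exactly when all the $A_a$ kill $v$ for all $t$.

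The function $\dim W_1$ is lower semicontinuous. Let $2q$ be its maximum and $U$ the invariant open set where the maximum is attained. On $U$, the spaces $W_0$ and $W_1$ form smooth invariant subbundles. They induce an orthogonal splitting $N=N_0\oplus N_1$ that is parallel along the leaves, and $N_0$ is flat along the leaves. We have $q>0$ exactly when $\mu\not\equiv0$.

Let $t$ be one of the coordinates on $B$, and let $A=A_t$ act on tensors as a derivation. For a tensor $T$ on $F$ that does not depend on $t$, Lemma \ref{lem:bott} gives $\nabla_tT=-AT$ and $\nabla_{\bar t}T=-A^*T$. Hence
\begin{equation}\label{eq:forni}
\p_t|T|^2=-2\langle AT,T\rangle,\qquad \p_t\p_{\bar t}|T|^2=2|AT|^2+2|A^*T|^2 .
\end{equation}

\begin{lemma}\label{lem:fixed}
Let $T$ be a smooth invariant tensor on $U$. Then $|T|$ is constant along each leaf. If $T$ is a section of $W_1\otimes W_0^{\otimes k}$, then $T=0$.
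\end{lemma}

\begin{proof}
Since $|\langle AT,T\rangle|\leq|T|\min(|AT|,|A^*T|)$, formulas \eqref{eq:forni} show that $\log|T|^2$ is subharmonic with bounded gradient along the leaves where $T\neq0$. Put $\phi=\log(1+|T|^2)$. Then $\phi$ has bounded leafwise gradient and $\Delta\phi\geq0$, with strict inequality wherever $|T|$ has nonzero leafwise gradient. Lemma \ref{lem:stokes} shows that $|T|$ is constant along the leaves.

Now \eqref{eq:forni} gives $AT=A^*T=0$. In the second statement, $A$ and $A^*$ act only on the first factor. So the contractions of $T$ with elements of $(W_0^*)^{\otimes k}$ lie in $W_0\cap W_1=0$.
\end{proof}

\subsection{Geometry of the untwisted leaves}

\begin{proposition}\label{prop:foliation}
On $U$ the distribution $W_0$ is integrable. Its integral manifolds, which we call the \emph{untwisted leaves}, have the following properties.
\begin{enumerate}
\item For each $t$ they are totally geodesic for $g_t$ and form a holomorphic foliation for $J_t$.
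\item The isomorphism class of $\big(W_1(x),\omega,(J_t)_{t\in\widetilde B}\big)$ is constant along each of them.
\item A smooth curve in $F$ that starts in $U$, and is tangent to $W_0$ as long as it lies in $U$, never leaves $U$. In particular the untwisted leaves are complete.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zeta,\zeta'$ be sections of $W_0$ and $v$ a section of $W_1$. The $W_1$-component of $[\zeta,\zeta']$ defines an invariant tensor. So does $(\operatorname{Lie}_vg_t)(\zeta,\zeta')$, because it involves only $g_t|_{W_0}$ and the projection to $W_0$. Both vanish by Lemma \ref{lem:fixed}, applied after identifying each $W_j$ with its dual by $\omega$. Thus $W_0$ is integrable and totally geodesic.

To prove holomorphy, let $P\colon N\to N_0$ be the orthogonal projection. Let $\nabla$ be the Chern connection of $N$ on $X$, which is the Levi-Civita connection on each fiber. Since $W_0$ is totally geodesic, the vertical derivative $\nabla P$ is determined by the two tensors
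\[
c(v,\zeta)=(1-P)\nabla_v\zeta,\qquad T(\bar v,\zeta)=(1-P)\nabla_{\bar v}\zeta,\qquad v\in N_1,\ \zeta\in N_0 .
\]
We must show $T=0$. Let $\Phi\colon\Lambda^2W_1\to W_0$ be the invariant tensor given by the Lie bracket. For $v'\in N_1$ we have $g(c(v,\zeta),\bar v')=-g(\zeta,[v,\bar v'])$. So $|c|\leq C|\Phi|$, and $|\Phi|$ is constant along the leaves by Lemma \ref{lem:fixed}.

Since $\nabla_{V_a}P=0$, commuting derivatives gives, for vertical $v$,
\[
(\nabla_{V_a}\nabla P)(v)=\nabla_{A_av}P+[\Theta(V_a,v),P].
\]
Here $\Theta$ is the curvature of $N$ on the compact manifold $X$, so it is bounded. Hence $|\nabla_aT|\leq C(1+|\Phi|+|T|)$. Moreover $T$ is a component of $D^iP\otimes e_i$, so it is a leafwise holomorphic section of $N_1\otimes N_1\otimes N_0^*$. This bundle is seminegative along the leaves.

Apply Lemma \ref{lem:stokes} to $\log(1+|T|^2)$ on each invariant set $\{|\Phi|\leq j\}$, and use \eqref{eq:bochner}. We get $\nabla_aT=0$ and $A_a^*T=0$. Since also $A_aT=0$, the tensor $T$ is Bott-flat. Its contractions in the last two factors then span a subspace of $W_1\otimes\CC$ that is independent of $t$ and on which $J_t=i$ for all $t$. Such a subspace lies in $W_0\otimes\CC$, so $T=0$. This proves (1).

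For (2), let $\Psi\colon W_1(x)\to W_1(x')$ be the linear holonomy of $W_0$ along a path in an untwisted leaf. It does not depend on $t$, and by (1) it commutes with every $J_t$. Its symplectic adjoint $\Psi^\dagger$ is therefore its $g_t$-adjoint for every $t$. So $\Psi(\Psi^\dagger\Psi)^{-1/2}$ is symplectic and commutes with every $J_t$.

For (3), suppose that points $x'$ of the untwisted leaf through $x$ converge to $x_\infty\in F$. The isomorphisms in (2) are isometries, so a subsequence of them converges to a symplectic embedding $W_1(x)\to T_{x_\infty}F$ that commutes with every $J_t$. The orthogonal projection onto its image also commutes with every $J_t$. The image has no nonzero vector on which $J_t$ is constant, so this projection kills $W_0(x_\infty)$. Hence $\dim W_1(x_\infty)\geq2q$ and $x_\infty\in U$.
\end{proof}

Near a point of $U\subset X$ we can now choose fiber coordinates $z=(w,y)$ such that, on the fiber through that point, the untwisted leaves are $y=\mathrm{const}$. Write $\xi=(\pi,\eta)=(\rho_w,\rho_y)$. On this fiber the differentials of $w,y,\pi,\bar y$ form a coframe. Let $L^\alpha$ and $\p/\p\bar y$ be the commuting vector fields dual to $d\pi_\alpha$ and $d\bar y$. The $L^\alpha$ span $\ov N_0$, and they are the operators $D^\alpha$ of the K\"ahler metric induced on the untwisted leaves. The matrix
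\[
\frac{\p\eta}{\p\bar y}=\rho_{y\bar y}-\rho_{y\bar w}\,\rho_{w\bar w}^{-1}\,\rho_{w\bar y}
\]
is the quotient metric of $N/N_0$ in the frame $\p_y$. Let $\varphi>0$ be its determinant. Along an untwisted leaf, $\varphi$ is independent of the coordinates up to a constant factor.

\begin{lemma}\label{lem:Q}
We have $L^\alpha L^\beta\eta=0$ and $L^\alpha L^\beta H_a=0$. For $x\in U$ the series
\[
Q_x(\pi)=\frac1{\varphi(x)}\sum_{\beta}\frac{L^\beta\varphi(x)}{\beta!}\,\pi^\beta,
\]
summed over multi-indices $\beta$, is a polynomial of degree at most $q$ on $N_{0,x}^*$. Its coefficients are bounded independently of $x\in U$.
\end{lemma}

\begin{proof}
In a K\"ahler manifold, the functions $\xi_i=\rho_i$ have vanishing covariant Hessian of type $(0,2)$. The same holds for their restrictions to a totally geodesic complex submanifold. This says $L^\alpha L^\beta\xi_i=0$. Next, $L^\alpha(D^iH_a)=0$ because $A_a$ kills $\ov N_0$. Since $L^\beta H_a=(L^\beta\xi_i)D^iH_a$, we get $L^\alpha L^\beta H_a=0$. Differentiating $L^\alpha L^\beta\eta=0$ in $\bar y$ shows that the entries of $\p\eta/\p\bar y$ are killed by any two of the $L$'s. So
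\begin{equation}\label{eq:phi}
L^\beta\varphi=0\quad\text{for }|\beta|=q+1 .
\end{equation}

The untwisted leaves are complete and totally geodesic in the fibers of a compact family. They therefore have holomorphic coordinate balls of a fixed radius, centered at any point, on which the metric has uniform $C^\infty$ bounds. The bundle $N_1$ is parallel along them. So on such a ball $\p\db\log\varphi$ is, up to sign, the trace over $N_1$ of the curvature of the fiber, and it is uniformly bounded with all derivatives. On a smaller ball of fixed radius we can thus write $\varphi=|G|^2e^u$, with $G$ holomorphic and nowhere zero, and $u$ uniformly bounded in $C^\infty$.

Equation \eqref{eq:phi} now gives
\[
|\p^{q+1}G|\leq C\sum_{j\leq q}|\p^jG| .
\]
Scale $G$ so that its $q$-jet at the center $x$ has norm one. By Gronwall's inequality the functions $G$ obtained in this way are uniformly bounded. Any limit of them has nonzero $q$-jet, and so has no zeros by Hurwitz's theorem. Hence $|G(x)|\geq1/C$. This bounds $L^\beta\varphi(x)/\varphi(x)$ for $|\beta|\leq q$.
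\end{proof}

\subsection{Invariant functions and equidistribution}
We will need to know that invariant sets cannot concentrate where the twist is small. This follows from an exact formula for the resolvent of the Laplacian.

\begin{proposition}\label{prop:resolvent}
The space of invariant functions in $L^2(F)$ has an orthonormal basis of smooth real functions, each of which is an eigenfunction of the Laplacian of every $g_t$ and has gradient in $W_0$.
\end{proposition}

\begin{proof}
Let $X_u=X_u'+X_u''$ be the Hamiltonian vector field of a function $u$ on $F$, decomposed by type for $J_t$. The bilinear form $\cQ_t(u,v)=\int_Fg_t(X_u',X_v'')$ is symmetric because Poisson brackets have integral zero. It is the Dirichlet form of a positive multiple $\Box_t$ of the Laplacian. For real $u$ put $\beta=AX_u''$. By \eqref{eq:forni} and polarization,
\[
(\p_t\cQ)(u,\bar v)=-(\beta,X_v'),\qquad(\p_t\p_{\bar t}\cQ)(u,u)=2\|\beta\|^2,
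\]
where $(\cdot,\cdot)$ is the Hermitian $L^2$ product.

Let $f\in L^2(F)$ be real and invariant, and take $u=u_t=(1+\Box_t)^{-1}f$. The function $\mathsf e(t)=\int_Fu_tf$ is smooth and descends to $B$. Put $\dot u=\p_tu$. Differentiate the identity $\int uv+\cQ_t(u,v)=\int fv$ in $t$, and then take $v=\ov{\dot u}$. This gives
\[
\|\dot u\|^2+\|X'_{\dot u}\|^2=(\beta,X'_{\dot u}).
\]
We also have $\p_t\mathsf e=-(\p_t\cQ)(u,u)$. Therefore
\begin{equation}\label{eq:resolvent}
\p_t\p_{\bar t}\mathsf e=-2\|\beta\|^2+2(\beta,X'_{\dot u})=-2\|\beta-X'_{\dot u}\|^2-2\|\dot u\|^2 .
\end{equation}
So $\mathsf e$ is superharmonic on the compact manifold $B$, hence constant. Thus $\dot u=0$ and $\beta=0$ in every coordinate direction. In particular $u_t$ is independent of $t$, and so it is invariant.

The resolvents $(1+\Box_t)^{-1}$ therefore preserve the space of invariant functions and agree on it. They are compact and self-adjoint, which gives the basis of eigenfunctions. For an eigenfunction $f$, the equation $\beta=0$ for all $t$ says that $X_f\in W_0$. The gradient is $\pm J_tX_f$, so it lies in $W_0$ too.
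\end{proof}

\begin{corollary}\label{cor:equi}
Let $\phi$ be a bounded Borel function on $X$ that vanishes outside $U$ and is constant on the untwisted leaves in each fiber. For every invariant Borel set $S$,
\[
\int_S\phi\,d\nu=\nu(S)\int_X\phi\,d\nu .
\]
In particular $\nu(U)=1$.
\end{corollary}

\begin{proof}
Work on one fiber, and let $f$ be a nonconstant invariant eigenfunction. By Proposition \ref{prop:foliation}(3), the gradient flow of $f$ preserves $U$ and each untwisted leaf. So it preserves $\phi$, and $\int\phi$ is unchanged if the volume form is pulled back by the flow. Differentiating at time zero gives $\int\phi\,\Box_tf=0$, hence $\int\phi f=0$. By Proposition \ref{prop:resolvent}, the orthogonal projection of $\phi$ to the invariant functions is constant. Pair it with the indicator function of $S$ and integrate over $B$. For the last statement take $S=U$ and let $\phi$ be the indicator function of $U$.
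\end{proof}

\section{Rational Hamiltonians and rigidity}\label{sec:rational}

Since $N$ is now holomorphic on $X$, the twist can be differentiated repeatedly. For $k\geq2$,
\[
\sigma_k=D^{i_1}\cdots D^{i_k}H_a\;dt^a\otimes e_{i_1}\cdots e_{i_k}
\]
is a global smooth leafwise holomorphic section of $p^*T^*B\otimes S^kN$, and $\sigma_2=\mu$. The $\sigma_k$ are the Taylor coefficients of the Hamiltonian that we wish to construct. In this section we bound their degree in the twisted directions, sum the series, and draw the geometric consequences.

\subsection{A degree bound in the twisted directions}
The curvature of $N_1$ along the leaves may have a kernel at every point. We remove it by changing the metric.

\begin{lemma}\label{lem:metric}
Suppose $\mu\not\equiv0$. There are a smooth Hermitian metric on $N$ and a bounded continuous function $m\geq0$ on $U$ with the following properties.
\begin{enumerate}
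\item On $U$, the bundles $N_0$ and $N_1$ are orthogonal, $\tr\Theta=0$ on $N_0$, and $\tr\Theta\leq-m$ on $N_1$.
\item The function $m$ is constant on the untwisted leaves and is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the dual metric on $\ov N=N^*$. Given $v\in\ov N_x$, extend it to a Bott-flat section along the leaf and project to $N$. The result is a holomorphic section of $N$ along the leaf, vanishing at $x$. Let $\psi_jv$ be its $j$-jet at $x$. Then $\psi_j$ is a leafwise holomorphic map from $\ov N$ to the bundle of leafwise $j$-jets of $N$. We norm the jet of a section $u$ by $\sum_{i\leq j}|\nabla^iu|^2$. By Lemma \ref{lem:bott},
\[
|\psi_1v|^2=\sum_a|A_av|^2=\langle(\tr\Theta)v,v\rangle .
\]
The common kernel of all the $\psi_j$ at a point of $U$ is $\ov N_0$. Choose $l\geq1$ such that $\psi_{l+1}$ is injective on $\ov N_1$ at some point of $U$.

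Extend $v$ to a holomorphic section $v(t)$ of $\ov N$ along the leaf with $\nabla v=0$ at $x$. Its Bott derivative at $x$ is $A_av$. So the derivative of $\psi_jv(t)$ at $x$ is the derivative of the $j$-jet of the section defining $\psi_jv$, plus a term of size $O(|\psi_1v|)$. For $j\geq1$ it follows that
\[
|\psi_{j+1}v|\leq C\big(|\nabla(\psi_jv(t))|+|\psi_jv|\big)\quad\text{at }x .
\]
The jet bundles have bounded curvature, so at $x$
\[
\Delta|\psi_jv(t)|^2\geq C^{-1}|\psi_{j+1}v|^2-C|\psi_jv|^2 .
\]

For small $\delta>0$, define a new metric by $|v|_\delta^2=|v|^2-\sum_{j=1}^l\delta^j|\psi_jv|^2$. Its curvature $\Theta^\delta$ satisfies
\begin{align*}
\langle(\tr\Theta^\delta)v,v\rangle_\delta&\geq-\Delta|v(t)|^2_\delta\\
&\geq|\psi_1v|^2+\sum_{j=1}^l\delta^j\big(C^{-1}|\psi_{j+1}v|^2-C|\psi_jv|^2\big)\geq C^{-1}\delta^l|\psi_{l+1}v|^2,
\end{align*}
provided $\delta$ is small enough. Each $\psi_j$ vanishes on $\ov N_0$, so the splitting remains orthogonal and the metric on $\ov N_0$ is unchanged. Let $m$ be the least eigenvalue of $\tr\Theta^\delta$ on $\ov N_1$. It is nonnegative, and positive somewhere by the choice of $l$. Its value at $(t,x)$ depends only on $t$ and on the isomorphism class of $(W_1(x),\omega,(J_t))$. By Proposition \ref{prop:foliation}(2) it is constant on the untwisted leaves.
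\end{proof}

\begin{proposition}\label{prop:degree}
There is an integer $d\geq1$ such that on $U$ the component of $\sigma_{j+k}$ in $p^*T^*B\otimes S^jN_0\otimes S^kN_1$ vanishes for all $j\geq0$ and all $k>d$.
\end{proposition}

\begin{proof}
We may assume $\mu\not\equiv0$. Let $u$ be such a component, and suppose $u\not\equiv0$. The splitting of $N$ is orthogonal and parallel along the leaves, and $\sigma_{j+k}$ is smooth on the compact manifold $X$. So $u$ is leafwise holomorphic and bounded, and its leafwise derivative is bounded.

Let $S\subset U$ be the union of the leaves on which $u$ is not identically zero. It is a nonempty invariant open set, and $u\neq0$ almost everywhere on it. Choose $C_B$ with $\tr\Theta\leq C_B$ on $T^*B$. With the metric of Lemma \ref{lem:metric}, inequality \eqref{eq:bochner} gives
\[
\Delta\log(\ve+|u|^2)\geq\frac{|u|^2}{\ve+|u|^2}\,(km-C_B).
\]
Apply Lemma \ref{lem:stokes} and let $\ve\to0$ to get $k\int_Sm\,d\nu\leq C_B\,\nu(S)$. By Corollary \ref{cor:equi} this means $k\int_Um\,d\nu\leq C_B$. Since $\int_Um\,d\nu>0$, this bounds $k$ independently of $j$.
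\end{proof}

\subsection{The Hamiltonian}
For a smooth function $u$ and a point $x\in X$, put
\[
\widehat u_x(\xi)=\sum_\alpha\frac{D^\alpha u(x)}{\alpha!}\,\xi^\alpha .
\]
This is the formal Taylor series of $u$ in the antiholomorphic fiber variables, rewritten in the variables $\rho_i-\rho_i(x)$. We use the same notation for sections of holomorphic bundles. The Hessians of the series $(\widehat{H_a})_x$ are the components of $\widehat\mu_x$, which is intrinsically a series on $N_x^*$. Under a change of coordinates or of potential, the series $(\widehat{H_a})_x$ therefore change only by linear transformations and by the addition of affine functions.

\begin{theorem}\label{thm:rational}
Let $p\colon(X,\omega)\to B$ be a $C^\infty$ Monge--Amp\`ere fibration over a compact K\"ahler manifold. Every local potential $\rho$ of $\omega$ satisfies
\[
\frac{\p\rho}{\p t^a}=\bH_a\Big(t,z,\frac{\p\rho}{\p z}\Big),
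\]
where $\bH_a(t,z,\xi)$ is meromorphic, rational in $\xi$, and holomorphic near the graph of $\p\rho/\p z$.
\end{theorem}

\begin{proof}
We drop the index $a$ and proceed in three steps.

\emph{Step 1: the Taylor series is rational at points of $U$.}
Let $x\in U$. Use the coordinates $(w,y)$ of Lemma \ref{lem:Q}, centered at $x$ and with $\p_w\perp\p_y$ at $x$. Subtract a pluriharmonic function from $\rho$ so that $\pi(x)=\eta(x)=0$. By Lemma \ref{lem:Q}, the Taylor series of $\eta$ and $H$ in the formal variables $(\pi,\bar y)$ are affine in $\pi$:
\[
\eta=\eta_0(\bar y)+\eta_1(\bar y)\pi,\qquad H=H_0(\bar y)+H_1(\bar y)\pi .
\]
Here $\eta_0(0)=0$, and $\eta_1(0)=0$ by orthogonality. The determinant of $\p\eta/\p\bar y$ at $\bar y=0$ is $\varphi(x)Q_x(\pi)$.

The formal inverse function theorem over the ring $\CC[\pi,Q_x^{-1}]$ expresses $\bar y$ as a power series in $\eta$ with coefficients in this ring. Substituting in $H$ gives
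\[
\widehat H_x=\sum_\beta c_\beta(\pi)\,\eta^\beta,\qquad c_\beta\in\CC[\pi,Q_x^{-1}].
\]
By the recursion for the inverse series, each $c_\beta$ is a polynomial divided by a power of $Q_x$, with degree and exponent bounded in terms of $|\beta|$ and $r$. By Proposition \ref{prop:degree}, $c_\beta=0$ for $|\beta|>d$. Hence $\widehat H_x$ is rational, and
\[
\widehat\mu_x=R_x/Q_x^{\,l}
\]
with $R_x$ a polynomial. The exponent $l$ and the degree of $R_x$ are bounded independently of $x$.

\emph{Step 2: uniform convergence.}
We have $Q_x(0)=1$, and the coefficients of $Q_x$ are bounded by Lemma \ref{lem:Q}. So $|Q_x|\geq\frac12$ on a ball of fixed radius. The coefficients of $R_x=Q_x^l\widehat\mu_x$ are polynomials in those of $Q_x$ and in finitely many of the $\sigma_k(x)$, so they are bounded too. Cauchy's estimates give $\ve>0$ with
\[
|\sigma_k|\leq C\,k!\,\ve^{-k}\qquad(k\geq2)
\]
on $U$. By Corollary \ref{cor:equi} the set $U$ is dense, so these estimates hold on all of $X$.

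Now work in any fixed chart. The partial sums
\[
\bH^{(k)}(x,\xi)=\sum_{|\alpha|\leq k}\frac{D^\alpha H(x)}{\alpha!}\,\big(\xi-\rho_z(x)\big)^\alpha
\]
converge locally uniformly to a function $\bH$ near the graph of $\rho_z$, and $\bH(x,\rho_z(x))=H(x)$. They are holomorphic in $\xi$ and are killed by the $\ov V_a$. Their derivatives by $D^i$ telescope:
\[
D^i\bH^{(k)}=\sum_{|\alpha|=k}\frac{D^iD^\alpha H(x)}{\alpha!}\,\big(\xi-\rho_z(x)\big)^\alpha .
\]
This tends to zero locally uniformly near the graph. Since the $\ov V_a$ and $D^i$ span $T^{0,1}X$, the function $\bH$ is holomorphic.

\emph{Step 3: meromorphic continuation.}
Restrict $\bH$ to a product of a ball in $X$ and a ball in $\xi$. By Step 1, for $x$ in a dense set the equation $Q\bH=R$ has a nonzero solution in polynomials $Q,R$ in $\xi$, of degree at most a fixed number. This equation is a linear system for the coefficients of $Q$ and $R$, whose entries are holomorphic in $x$. Its generic rank is therefore less than the number of unknowns, and Cramer's rule gives a nonzero solution holomorphic in $x$. Necessarily $Q\not\equiv0$, and $\bH=R/Q$.
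\end{proof}

\begin{remark}
Along the leaves of $\omega$, the functions $z$ and $\xi=\rho_z$ satisfy Hamilton's equations
\[
\frac{\p z}{\p t^a}=-\frac{\p\bH_a}{\p\xi},\qquad\frac{\p\xi}{\p t^a}=\frac{\p\bH_a}{\p z}.
\]
The graph of $(\bH_a)$ is a subvariety of $Z$ of dimension $n+r$ containing $s(X)$. So for fibrations the algebraicity of Theorem \ref{thm:alg} needs no analyticity assumption.
\end{remark}

\subsection{Symmetric tensors on the fibers}
Let $Z_{X/B}\subset\PP(\cE_{X/B})$ be the relative twisted cotangent bundle, obtained from $Z$ by restricting covectors to the fibers. We again write $s$ for its canonical section. By Theorem \ref{thm:rational}, the Hessians $\p^2\bH_a/\p\xi^2$ glue to a meromorphic section $\bmu$ of the pullback of $p^*T^*B\otimes S^2N$ to $\PP(\cE_{X/B})$. It is holomorphic near $s(X)$ and restricts to $\mu$ on $s(X)$.

\begin{theorem}\label{thm:rigid}
If the twist of a Monge--Amp\`ere fibration over a compact K\"ahler manifold is not identically zero, then for every fiber $F$ there are $k\geq1$ and a flat line bundle $\cL$ with $H^0(F,S^kT_F\otimes\cL)\neq0$.
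\end{theorem}

\begin{proof}
Suppose first that $\bmu$ has no poles in $Z_{X/B}$. Then it is a nonzero polynomial on the fibers of $Z_{X/B}$. Its leading term is a nonzero holomorphic section of $p^*T^*B\otimes S^kN$ for some $k\geq2$.

Otherwise, let $\mathcal P$ be the closure in $\PP(\cE_{X/B})$ of the polar divisor of $\bmu$ in $Z_{X/B}$. It is the zero divisor of a section $\theta$ of $S^k\cE_{X/B}^*\otimes\cL$, for some $k\geq0$ and some line bundle $\cL$ on $X$. It does not meet $s(X)$, so $\theta(s)$ is a nowhere vanishing smooth section of $\cL$. Thus $\cL$ is topologically trivial. Also $k\geq1$, since a nonempty divisor pulled back from $X$ meets $s(X)$. As $\mathcal P$ does not contain the hyperplane at infinity, the leading term of $\theta$ is a nonzero holomorphic section of $S^kN\otimes\cL$.

In either case, expand the section in powers of the coordinates $t$ along the given fiber $F$. A nonzero coefficient of lowest order gives the required tensor on $F$.
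\end{proof}

\begin{corollary}\label{cor:product}
Let $p\colon(X,\omega)\to B$ be a Monge--Amp\`ere fibration over a compact K\"ahler manifold. Suppose that one fiber $F$ has non-pseudoeffective tangent bundle, or is of general type, or has $c_1(F)=0$ and finite fundamental group. Then after a finite \'etale base change $X=B\times F$, and $\omega$ is the pullback of a K\"ahler form on $F$.
\end{corollary}

\begin{proof}
We claim that $H^0(F,S^kT_F\otimes\cL)=0$ for all $k\geq1$ and all flat $\cL$. A nonzero section would make $T_F$ pseudoeffective. The tangent bundle of a projective manifold of general type is not pseudoeffective, by \cite[Proposition 1.10]{HP} or \cite[Remark 3.4]{JLZ}. This settles the first two cases. In the third, a section is parallel for a Ricci-flat metric by Bochner's formula. The universal cover of $F$ has holonomy a product of groups $\mathrm{SU}(j)$ with $j\geq2$ and $\mathrm{Sp}(j)$. Such a product fixes no nonzero symmetric tensor of type $(k,0)$, and the claim follows.

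By Theorem \ref{thm:rigid}, $\mu=0$. So $J_t$ is constant, and $\Gamma$ acts on $F$ by holomorphic isometries. The group of these is compact, and it is discrete because $H^0(F,T_F)=0$. Pass to the finite cover of $B$ defined by the kernel of the action.
\end{proof}

\begin{remark}
Suppose a smooth foliation by complex curves is transverse to the fibers of a fibered surface and preserves a fiberwise area form. That form, extended by zero on the leaves, is a Monge--Amp\`ere form. Hence a Kodaira fibration has no flat area-preserving connection with holomorphic leaves.
\end{remark}

Lastly, we show that for nonpositively curved fibers the Hamiltonian has the shape found in Example \ref{ex:betti}. By Yau's theorem, the hypothesis below holds whenever $K_F$ is semiample.

\begin{corollary}\label{cor:flat}
Let $F$ be a fiber of a Monge--Amp\`ere fibration over a compact K\"ahler manifold. Suppose that the class of $\omega|_F$ contains a K\"ahler form $\omega'$ with nonpositive Ricci curvature. Then over $F$ the $\bH_a$ are polynomials of degree at most two in $\xi$, and $\mu|_F$ is holomorphic and $\omega'$-parallel. The Kodaira--Spencer classes of the family at $F$ are represented by $\omega'$-parallel tensors supported on the flat de Rham factor.
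\end{corollary}

\begin{proof}
By Bochner's formula, every holomorphic section of $T_F^{\otimes j}\otimes\cL$ with $\cL$ flat is $\omega'$-parallel. Let $\theta$ be a holomorphic function on $Z_{X/B}|_F$ with values in such a bundle, polynomial on the fibers. We claim that $\theta$ has degree zero. Suppose instead that it has degree $k\geq1$, with leading term $\sigma\neq0$. Then $\db\big(D^{k-1}\theta(s)\big)$ is a nonzero multiple of the contraction of $\sigma$ with $\omega$. Since $\sigma$ is holomorphic, its contraction with $\omega'$ is $\db$-exact as well. But that contraction is nonzero and parallel, hence harmonic, which is a contradiction.

Apply the claim first to the equation of the polar divisor, which is nowhere zero on $s(F)$. It shows that $\bmu$ has no poles in $Z_{X/B}|_F$. Apply it next to the components of $\bmu$. They are constant on the fibers of $Z_{X/B}|_F$, so $\mu|_F$ is holomorphic and therefore parallel.

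The Kodaira--Spencer class of $\p/\p t^a$ is represented by $\db V_a|_F$, which is minus the contraction of $\mu_a$ with $\omega$. As above we may replace $\omega$ by $\omega'$. The holonomy group of a non-flat irreducible K\"ahler factor is $\mathrm{SU}(j)$ or $\mathrm{Sp}(j)$, or it contains the unit scalars. In no case does it fix a nonzero symmetric tensor of type $(k,0)$ with $k\geq1$. So $\mu_a$ is supported on the flat factor.
\end{proof}

\end{document}
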